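\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dB}{\dot{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\n}[1]{\left\|#1\right\|}

\begin{document}

\title[Stationary quasi-geostrophic equation]
{A short proof of the sharp well-posedness and ill-posedness of the stationary quasi-geostrophic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fujii and Iwabuchi proved that the stationary quasi-geostrophic equation on $\R^2$ is well-posed in the critical Besov space $\dB^{2/p-1}_{p,q}$ exactly when $p<4$ or $(p,q)=(4,2)$. We give a short, elementary proof of the whole classification. For well-posedness, we write the nonlinearity as an integral of Euler nonlinearities of the harmonic extension, so that H\"older's inequality replaces the theory of bilinear multipliers. For ill-posedness, one family of forces covers all indices. Its amplitude is chosen by duality, and the lower bound comes from a single test function.
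\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note concerns the stationary quasi-geostrophic equation
\begin{equation}\label{eq:QG}
\begin{cases}
-\Delta\theta+u\cdot\nabla\theta=f, & x\in\R^2,\\
u=\nabla^\perp\Lambda^{-1}\theta, & x\in\R^2,
\end{cases}
\end{equation}
for a temperature $\theta$ driven by a given force $f$. Here $\Lambda=(-\Delta)^{1/2}$ and $(v_1,v_2)^\perp=(-v_2,v_1)$. The dilation $(\theta,f)\mapsto(\lambda\theta(\lambda\,\cdot),\lambda^3f(\lambda\,\cdot))$ preserves \eqref{eq:QG}, and the critical Besov spaces for the solution and the force are, respectively,
\[
X_{p,q}:=\dB^{\frac2p-1}_{p,q}(\R^2),\qquad
Y_{p,q}:=\dB^{\frac2p-3}_{p,q}(\R^2),\qquad 1\le p,q\le\infty .
\]
Fujii and Iwabuchi \cite{FI} determined all $(p,q)$ for which \eqref{eq:QG} is well-posed from $Y_{p,q}$ to $X_{p,q}$. Our purpose is to give a simpler proof of their result.

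\subsection*{Earlier work and the place of this note}
For the stationary Navier--Stokes equations on $\R^d$ with $d\ge3$, Kaneko--Kozono--Shimizu \cite{KKS} proved well-posedness in $\dB^{d/p-1}_{p,q}$ for $p<d$. Tsurumi \cite{Ts} proved ill-posedness for $p>d$ and for $p=d$, $q>2$, and Li--Yu--Zhu \cite{LYZ} treated $p=d\ge4$, $q<d/2$. In the plane, Fujii \cite{Fu} showed that these equations are ill-posed even in $X_{p,1}$ with $1\le p\le2$. For steady quasi-geostrophic flows with fractional dissipation, see \cite{Dai,HS} and the account in \cite{FI}.

Equation \eqref{eq:QG} scales like the planar Navier--Stokes system, but its nonlinearity is a double divergence. This structure was found by Isett--Ma \cite{IM} in their study of weak solutions, and it underlies the proof in \cite{FI}, the only proof of the classification known to us. There, well-posedness rests on the bilinear multiplier theorem of Grafakos--Miyachi--Tomita \cite{GMT}, applied in four ranges of $p$, one of which involves the Hardy space. Ill-posedness rests on three different sequences of forces. The one for $p=4$, $q<2$ is a modulated sum of translated bumps of many sizes, whose interactions are estimated scale by scale.

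We keep the general plan of \cite{FI}: a contraction argument, followed by a comparison of the second iterate with a cubic remainder in $X_{4,2}$. Such comparisons go back to Bejenaru--Tao \cite{BT}, and data with many carrier frequencies to Bourgain--Pavlovi\'c \cite{BP}; see \cite{Ts,LYZ} for the stationary setting. The two substantial parts of the proof are replaced as follows.
\begin{itemize}
\item Formula \eqref{eq:identity} below expresses the nonlinearity through ordinary products. One estimate for two dyadic blocks then covers every $1\le p\le4$.
\item The self-interaction of a rapidly oscillating wave with amplitude $a$ converges to $R_1R_2(a^2)$, where $R_i=\partial_i\Lambda^{-1}$. Since $a^2$ can approximate any nonnegative function in $L^2$, we choose the test function first and the amplitude afterwards. No interactions between bumps have to be estimated, and the three cases become two choices of parameters in one construction.
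\end{itemize}

\subsection*{Reformulation of the equation and the main theorems}
Call a bounded function \emph{annular} if its spectrum, that is, the support of its Fourier transform, is a compact subset of $\R^2\setminus\{0\}$. Let $\theta$ be annular and put $\psi(x,t):=\Lambda^{-1}e^{-t\Lambda}\theta(x)$ for $t\ge0$. By Lemma \ref{lemm:mult}, $\psi$ and its derivatives decay exponentially in $t$, uniformly in $x$. We let $\nabla$, $\div$ and $\Delta$ act on $x$ only. Using $\partial_t^2\psi=-\Delta\psi$ and $\nabla^\perp g\cdot\nabla g=0$, we find
\begin{gather*}
\partial_t\big(\nabla^\perp\psi\cdot\nabla\partial_t\psi\big)=-\nabla^\perp\psi\cdot\nabla\Delta\psi,\\
\div\div\big(\nabla\psi\otimes\nabla^\perp\psi\big)
=\sum_{i=1}^2\partial_i\big(\nabla^\perp\psi\cdot\nabla\partial_i\psi\big)
=\nabla^\perp\psi\cdot\nabla\Delta\psi .
\end{gather*}
At $t=0$ we have $\nabla^\perp\psi=u$ and $\partial_t\psi=-\theta$. Integration in $t$ therefore gives
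\begin{equation}\label{eq:identity}
u\cdot\nabla\theta=-\div\div\int_0^\infty U_t\theta\otimes(U_t\theta)^\perp\,dt,
\qquad U_t:=\nabla\Lambda^{-1}e^{-t\Lambda}.
\end{equation}
This is a form of the Taylor--Bretherton identity of geophysical fluid dynamics \cite{Br}. Harmonic extensions have also been used to simplify commutator estimates by Lenzmann--Schikorra \cite{LS}, and the regularity theory of the critical quasi-geostrophic equation by Caselli \cite{Ca}.

For annular $g,h$ we set
\begin{equation}\label{eq:B}
\begin{aligned}
\cT[g,h]&:=\frac12\int_0^\infty\Big(U_tg\otimes(U_th)^\perp+U_th\otimes(U_tg)^\perp\Big)\,dt,\\
\cB[g,h]&:=(-\Delta)^{-1}\div\div\cT[g,h].
\end{aligned}
\end{equation}
For general $g,h$ we put $\cB[g,h]:=\sum_{k,l\in\mathbb Z}\cB[P_kg,P_lh]$, where $P_k$ are the Littlewood--Paley operators. Lemma \ref{lemm:bilinear} shows that this series converges whenever we use it.

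By \eqref{eq:identity}, $\cB$ is the symmetric bilinear form associated with $-(-\Delta)^{-1}(u\cdot\nabla\theta)$. It is thus the operator of \cite{FI} up to a sign convention, which the substitution $(\theta,f)\mapsto(-\theta,-f)$ reverses. We use the same notion of solution.

\begin{df}
Let $\cL:=(-\Delta)^{-1}$. A solution of \eqref{eq:QG} with force $f\in Y_{p,q}$ is an element $\theta\in X_{p,q}$ such that $\theta=\cL f+\cB[\theta,\theta]$.
\end{df}

The classification consists of the next two theorems.

\begin{thm}[Well-posedness]\label{thm:WP}
Suppose that $(p,q)\in[1,4)\times[1,\infty]$ or $(p,q)=(4,2)$. There are $\delta_0,\varepsilon_0>0$, depending only on $p$ and $q$, such that each force in
\[
D_{p,q}:=\{f\in Y_{p,q}\ ;\ \n{f}_{Y_{p,q}}\le\delta_0\}
\]
has exactly one solution in
\[
S_{p,q}:=\{\theta\in X_{p,q}\ ;\ \n{\theta}_{X_{p,q}}\le\varepsilon_0\}.
\]
The resulting map $D_{p,q}\to S_{p,q}$ is Lipschitz continuous.
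\end{thm}

As in \cite{FI}, the solutions in the second theorem are those given by Theorem \ref{thm:WP} with $(p,q)=(4,2)$.

\begin{thm}[Ill-posedness]\label{thm:IP}
For all other $(p,q)$, the solution map from $Y_{p,q}$ to $X_{p,q}$ is discontinuous at $0$. More precisely, each of the following properties holds for some sequence of real forces $f_n\in\mathscr S(\R^2)\cap D_{4,2}$ whose solutions $\theta_n\in S_{4,2}$ belong to every $X_{p,q}$.
\begin{enumerate}
\item Whenever $(p,q)\in(4,\infty]\times[1,\infty]$ or $(p,q)\in\{4\}\times(2,\infty]$,
\[
\lim_{n\to\infty}\n{f_n}_{Y_{p,q}}=0,\qquad \inf_n\n{\theta_n}_{\dB^{-1}_{\infty,\infty}}>0 .
\]
\item Whenever $1\le q<2$,
\[
\lim_{n\to\infty}\n{f_n}_{Y_{4,q}}=0,\qquad \lim_{n\to\infty}\n{\theta_n}_{X_{4,q}}=\infty .
\]
\end{enumerate}
\end{thm}

\begin{rem}
The proof gives slightly more than is stated in \cite{FI}. The two sequences do not depend on $(p,q)$, and in (2) even the weaker norm $\n{\theta_n}_{\dB^{-1}_{\infty,q}}$ diverges, at least as fast as $n^{\frac1q-\frac12}(\log n)^{-2}$.
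\end{rem}

Section \ref{sec:pre} fixes the notation. Theorem \ref{thm:WP} is proved in Section \ref{sec:WP}, and Theorem \ref{thm:IP} in Section \ref{sec:IP}.

\section{Preliminaries}\label{sec:pre}

The letters $C$ and $c$ stand for positive constants that may change from line to line. We write $\widehat g(\xi)=\int e^{-ix\cdot\xi}g(x)\,dx$, and $\langle\cdot,\cdot\rangle$ for the distributional pairing. Fix a real radial function $\phi_0\in\mathscr S(\R^2)$ with $\supp\widehat{\phi_0}\subset\{1/2\le|\xi|\le2\}$ such that the functions $\phi_j:=2^{2j}\phi_0(2^j\,\cdot)$ satisfy $\sum_{j\in\mathbb Z}\widehat{\phi_j}=1$ on $\R^2\setminus\{0\}$. Put $P_jg:=\phi_j*g$. The Banach space $\dB^s_{p,q}$ consists of the tempered distributions, modulo polynomials, for which
\[
\n{g}_{\dB^s_{p,q}}:=\n{\big\{2^{sj}\n{P_jg}_{L^p}\big\}_{j\in\mathbb Z}}_{\ell^q}<\infty ;
\]
see \cite{Saw}. Plancherel's theorem gives $X_{2,2}=L^2$. Bernstein's inequality
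\[
\n{P_jg}_{L^{p}}\le C2^{2j(\frac1r-\frac1p)}\n{P_jg}_{L^r},\qquad 1\le r\le p\le\infty,
\]
gives
\begin{equation}\label{eq:emb}
X_{p_1,q_1}\hookrightarrow X_{p_2,q_2}\qquad\text{if } p_1\le p_2\text{ and }q_1\le q_2 .
\end{equation}
The only other linear estimate we need is the following standard one.

\begin{lemm}\label{lemm:mult}
Let $m$ be smooth on $\R^2\setminus\{0\}$ and homogeneous of degree $d$. For $1\le p\le\infty$, $j\in\mathbb Z$ and $t\ge0$,
\[
\n{m(D)e^{-t\Lambda}P_jg}_{L^p}\le C2^{dj}e^{-2^{j}t/8}\n{P_jg}_{L^p}.
\]
\end{lemm}

\begin{proof}
By scaling, let $j=0$. Take $\chi\in C_c^\infty(\{1/4<|\xi|<4\})$ equal to $1$ on $\supp\widehat{\phi_0}$. The derivatives of $\chi(\xi)m(\xi)e^{-t|\xi|}$ of order at most $4$ are bounded by $C(1+t)^4e^{-t/4}\le Ce^{-t/8}$. Its inverse Fourier transform is therefore bounded by $Ce^{-t/8}(1+|x|^2)^{-2}$, and Young's inequality applies.
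\end{proof}

In particular, $\cL:Y_{p,q}\to X_{p,q}$ is an isomorphism.

\section{Proof of Theorem \ref{thm:WP}}\label{sec:WP}

\subsection*{Key lemma}
We state the bilinear estimate for $p<4$ in a form that will also show that the solutions in Theorem \ref{thm:IP} lie in every critical space.

\begin{lemm}\label{lemm:bilinear}
For $g,h\in X_{4,2}$,
\begin{equation}\label{eq:bil42}
\n{\cB[g,h]}_{X_{4,2}}\le C\n{g}_{X_{4,2}}\n{h}_{X_{4,2}}.
\end{equation}
For $1\le p<4$, $1\le q\le\infty$ and $g,h\in X_{p,q}$,
\begin{equation}\label{eq:bilpq}
\n{\cB[g,h]}_{X_{p,q}}\le C\big(\n{g}_{X_{4,\infty}}\n{h}_{X_{p,q}}+\n{g}_{X_{p,q}}\n{h}_{X_{4,\infty}}\big).
\end{equation}
\end{lemm}

\begin{proof}
By symmetry, it suffices to treat the terms $\cB[P_kg,P_lh]$ with $k\le l$. For $1\le p\le4$, let $s=\infty$ if $p<2$ and $s=4$ otherwise, and set
\begin{gather*}
\frac1r:=\frac1p+\frac1s,\qquad \sigma:=\frac2r-1,\\
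\alpha_k:=2^{-\frac k2}\n{P_kg}_{L^4},\qquad
\beta_l:=2^{(\frac2p-1)l}\n{P_lh}_{L^p}.
\end{gather*}
Then $1\le r\le p$, and $\sigma>0$ unless $p=4$. Bernstein's inequality gives $\n{P_kg}_{L^s}\le C2^{(1-\frac2s)k}\alpha_k$, where $1-\frac2s\ge\frac12$. Hence, by \eqref{eq:B}, H\"older's inequality and Lemma \ref{lemm:mult},
\begin{equation}\label{eq:block}
\begin{aligned}
\n{\cT[P_kg,P_lh]}_{L^r}
&\le C\n{P_kg}_{L^s}\n{P_lh}_{L^p}\int_0^\infty e^{-2^lt/8}\,dt\\
&\le C2^{\frac{k-l}2}2^{-\sigma l}\alpha_k\beta_l\qquad(k\le l).
\end{aligned}
\end{equation}

If $p=4$, then $r=2$ and $\sigma=0$. The operator $(-\Delta)^{-1}\div\div$ is bounded on $L^2$, so
\[
\sum_{k\le l}\n{\cB[P_kg,P_lh]}_{L^2}\le C\sum_{k\le l}2^{\frac{k-l}2}\alpha_k\beta_l\le C\n{\alpha}_{\ell^2}\n{\beta}_{\ell^2}.
\]
Since $L^2=X_{2,2}\hookrightarrow X_{4,2}$, this proves \eqref{eq:bil42}.

Let $p<4$. The spectrum of $\cT[P_kg,P_lh]$ lies in $\{|\xi|\le2^{l+2}\}$, so $P_j$ annihilates it unless $l\ge j-3$. Lemma \ref{lemm:mult} with $t=0$, Bernstein's inequality and \eqref{eq:block} yield
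\begin{align*}
2^{(\frac2p-1)j}\sum_{k\le l}\n{P_j\cB[P_kg,P_lh]}_{L^p}
&\le C2^{\sigma j}\sum_{l\ge j-3}\sum_{k\le l}\n{\cT[P_kg,P_lh]}_{L^r}\\
&\le C\n{\alpha}_{\ell^\infty}\sum_{l\ge j-3}2^{\sigma(j-l)}\beta_l .
\end{align*}
As $\sigma>0$, the $\ell^q$ norm in $j$ of the right side is at most $C\n{\alpha}_{\ell^\infty}\n{\beta}_{\ell^q}$. This shows that the series defining $\cB[g,h]$ converges absolutely against every Schwartz function whose moments all vanish, and that its sum satisfies \eqref{eq:bilpq}.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:WP}}
Write $\n{\cdot}$ for the norm of $X_{p,q}$. By Lemma \ref{lemm:bilinear} and \eqref{eq:emb}, there is $K>0$ such that $\n{\cB[g,h]}\le K\n{g}\n{h}$. Put $\varepsilon_0:=1/(4K)$, and choose $\delta_0$ so that $w:=\cL f$ satisfies $\n{w}\le\varepsilon_0/2$ for all $f\in D_{p,q}$. For $\theta,\theta'\in S_{p,q}$,
\[
\n{\cB[\theta,\theta]-\cB[\theta',\theta']}=\n{\cB[\theta+\theta',\theta-\theta']}\le\tfrac12\n{\theta-\theta'}.
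\]
Thus $\theta\mapsto w+\cB[\theta,\theta]$ maps $S_{p,q}$ into itself and is a contraction, so it has a unique fixed point there. By the same inequality, the fixed points for two forces $f,f'$ satisfy $\n{\theta-\theta'}\le2\n{\cL(f-f')}\le C\n{f-f'}_{Y_{p,q}}$. \qed

\section{Proof of Theorem \ref{thm:IP}}\label{sec:IP}

\subsection*{Key lemmas}
The first lemma reduces the problem to the second iterate; compare the analogous steps in \cite{FI,LYZ}.

\begin{lemm}\label{lemm:remainder}
There is $\varepsilon_1>0$ with the following property. If $w\in X_{1,1}$ and $\n{w}_{X_{4,2}}\le\varepsilon_1$, then $f:=-\Delta w$ belongs to $D_{4,2}$, its solution $\theta\in S_{4,2}$ belongs to $X_{1,1}$, and
\[
\n{\theta-w-\cB[w,w]}_{X_{4,2}}\le C\n{w}_{X_{4,2}}^3 .
\]
\end{lemm}

\begin{proof}
For small $\varepsilon_1$ we have $f\in D_{4,2}$. By the preceding proof, the iterates $\theta^{(0)}:=0$, $\theta^{(n+1)}:=w+\cB[\theta^{(n)},\theta^{(n)}]$ converge to $\theta$ in $X_{4,2}$, and their norms there are at most $2\n{w}_{X_{4,2}}$. Since
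\[
\theta-w-\cB[w,w]=\cB[\theta+w,\theta-w]=\cB\big[\theta+w,\cB[\theta,\theta]\big],
\]
the cubic bound follows from \eqref{eq:bil42}. Moreover, \eqref{eq:bilpq} gives
\[
\|\theta^{(n+1)}\|_{X_{1,1}}\le\n{w}_{X_{1,1}}+C\varepsilon_1\|\theta^{(n)}\|_{X_{1,1}} .
\]
If $C\varepsilon_1\le1/2$, the iterates are bounded in $X_{1,1}$. As $P_j\theta^{(n)}\to P_j\theta$ uniformly for each $j$, Fatou's lemma gives $\theta\in X_{1,1}$.
\end{proof}

The second lemma identifies the low frequencies created by an oscillating wave. Self-interactions of this kind are familiar from convex integration; see for instance \cite{CKL}.

\begin{lemm}\label{lemm:limit}
Let $\widehat a\in C_c^\infty(\R^2)$, $\widehat\Psi\in C_c^\infty(\R^2\setminus\{0\})$ and $W_\lambda(x):=2\lambda^{1/2}a(x)\cos(\lambda x_1)$. Then
\[
\lim_{\lambda\to\infty}\big\langle\cB[W_\lambda,W_\lambda],\Psi\big\rangle=\int_{\R^2}a^2\,R_1R_2\Psi\,dx .
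\]
\end{lemm}

\begin{proof}
For large $\lambda$ the function $W_\lambda$ is annular, and \eqref{eq:B} gives
\begin{gather*}
\widehat{\cB[W_\lambda,W_\lambda]}(\xi)=\frac1{(2\pi)^2}\int b(\xi,\eta)\widehat{W_\lambda}(\xi-\eta)\widehat{W_\lambda}(\eta)\,d\eta,\\
b(\xi,\eta):=\frac1{|\xi-\eta|+|\eta|}\left(\frac{\xi}{|\xi|}\cdot\frac{\xi-\eta}{|\xi-\eta|}\right)\left(\frac{\xi}{|\xi|}\cdot\frac{\eta^\perp}{|\eta|}\right).
\end{gather*}
Here $\widehat{W_\lambda}=\lambda^{1/2}\sum_\pm\widehat a(\cdot\mp\lambda e_1)$. Let $\xi$ range over a compact subset of $\R^2\setminus\{0\}$. For large $\lambda$, only the two products with opposite signs contribute, so
\[
\widehat{\cB[W_\lambda,W_\lambda]}(\xi)=\frac1{(2\pi)^2}\sum_\pm\int\lambda\,b(\xi,\eta\pm\lambda e_1)\,\widehat a(\xi-\eta)\widehat a(\eta)\,d\eta .
\]
Uniformly in such $\xi$ and in $\eta\in\supp\widehat a$,
\[
\lambda\,b(\xi,\eta\pm\lambda e_1)\longrightarrow\frac12\cdot\frac{\mp\xi_1}{|\xi|}\cdot\frac{\pm\xi_2}{|\xi|}=-\frac{\xi_1\xi_2}{2|\xi|^2}.
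\]
Hence $\widehat{\cB[W_\lambda,W_\lambda]}\to-\xi_1\xi_2|\xi|^{-2}\widehat{a^2}$ locally uniformly away from the origin. The limit is the Fourier transform of $R_1R_2(a^2)$, and the lemma follows by pairing with $\Psi$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:IP}}
The construction has three parameters: a size $\delta>0$, a number $M\ge1$ of carrier frequencies, and a number $N\ge1$ of scales at which the solution is tested. The constants $C$ and $c$ below are independent of all three.

\medskip\noindent
{\it Step 1. The test function.}
Let
\[
\Psi:=N^{-\frac12}\sum_{i=1}^N2^{-2i}\phi_{2i}.
\]
Since $\langle g,\phi_j\rangle=P_jg(0)$, H\"older's inequality for sums gives
\begin{equation}\label{eq:dual}
|\langle g,\Psi\rangle|\le N^{\frac12-\frac1q}\n{g}_{X_{\infty,q}},\qquad 1\le q\le\infty .
\end{equation}
The functions $2^{-2i}R_1R_2\phi_{2i}$ are orthogonal in $L^2$, because their spectra overlap in null sets, and each has norm $\n{R_1R_2\phi_0}_{L^2}$. So $H:=R_1R_2\Psi$ has this norm too. As $\Psi$ is real and radial, $H$ is real and odd in $x_1$. Its positive part $H_+$ therefore satisfies
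\[
\int H_+^2\,dx=\frac12\n{R_1R_2\phi_0}_{L^2}^2=:\kappa>0,
\]
and $\kappa$ does not depend on $N$.

\medskip\noindent
{\it Step 2. The amplitude.}
The functionals $a\mapsto\int a^4\,dx$ and $a\mapsto\int a^2H\,dx$ are continuous on $L^4$, and both equal $\kappa$ at $a=\sqrt{H_+}$. By density, there is a real function $a$ with $\widehat a\in C_c^\infty(\R^2)$, depending only on $N$, such that
\[
\n{a}_{L^4}^4<2\kappa,\qquad\int a^2H\,dx>\frac\kappa2 .
\]
Put $w_m(x):=2^{\frac m2+1}a(x)\cos(2^mx_1)$. By Lemma \ref{lemm:limit}, we can fix an integer $L\ge2N+3$ so large that $\supp\widehat a\subset\{|\xi|\le2^{L-3}\}$ and
\begin{equation}\label{eq:diag}
\big\langle\cB[w_m,w_m],\Psi\big\rangle\ge\frac\kappa2\qquad\text{for all }m\ge L .
\end{equation}

\medskip\noindent
{\it Step 3. The force.}
Define
\[
w:=\delta M^{-\frac12}\sum_{m=L}^{L+M-1}w_m,\qquad f:=-\Delta w .
\]
These are real annular Schwartz functions, so $w\in X_{1,1}$. The spectrum of $w_m$ lies within distance $2^{L-3}$ of $\pm2^me_1$, so $P_jw_m=0$ unless $|j-m|\le1$. Consequently,
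\[
\n{f}_{Y_{p,q}}+\n{w}_{X_{p,q}}\le C\delta M^{-\frac12}\n{a}_{L^p}\n{\big\{2^{(\frac2p-\frac12)m}\big\}_{m=L}^{L+M-1}}_{\ell^q}.
\]
In particular, for all $1\le q\le\infty$,
\begin{equation}\label{eq:upper}
\n{f}_{Y_{p,q}}+\n{w}_{X_{p,q}}\le
\begin{cases}
C\delta M^{\frac1q-\frac12} & (p=4),\\
C_p\,\delta M^{-\frac12}\n{a}_{L^p} & (4<p\le\infty).
\end{cases}
\end{equation}
Thus $\n{w}_{X_{4,2}}\le C\delta$, and Lemma \ref{lemm:remainder} applies when $\delta$ is below an absolute constant. It provides the solution $\theta\in S_{4,2}\cap X_{1,1}$, which lies in every $X_{p,q}$ by \eqref{eq:emb}.

\medskip\noindent
{\it Step 4. The lower bound.}
The spectrum of $\Psi$ lies in $\{|\xi|\le2^{L-2}\}$. The spectra of $w$ and of $\cT[w_m,w_{m'}]$ for $m\ne m'$ lie in $\{|\xi|\ge2^{L-1}\}$, because $|2^m\pm2^{m'}|\ge2^L$. Hence \eqref{eq:diag} gives
\[
\big\langle w+\cB[w,w],\Psi\big\rangle=\frac{\delta^2}M\sum_{m=L}^{L+M-1}\big\langle\cB[w_m,w_m],\Psi\big\rangle\ge\frac\kappa2\delta^2 .
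\]
By \eqref{eq:dual} with $q=2$, the embedding $X_{4,2}\hookrightarrow X_{\infty,2}$ and Lemma \ref{lemm:remainder},
\[
\big|\big\langle\theta-w-\cB[w,w],\Psi\big\rangle\big|\le C\delta^3 .
\]
So there is an absolute constant $\delta_1>0$ such that $\langle\theta,\Psi\rangle\ge\kappa\delta^2/4$ for $\delta\le\delta_1$. A second use of \eqref{eq:dual} gives
\begin{equation}\label{eq:lower}
\n{\theta}_{X_{\infty,q}}\ge\frac\kappa4\,\delta^2N^{\frac1q-\frac12},\qquad1\le q\le\infty .
\end{equation}

\medskip\noindent
{\it Step 5. Choice of the parameters.}
For (1), take $(\delta,M,N)=(\delta_1,n,1)$. Then $a$ does not depend on $n$, and \eqref{eq:upper} shows that $f_n\to0$ in $Y_{p,q}$ if $p>4$, or if $p=4$ and $q>2$. On the other hand, \eqref{eq:lower} gives $\n{\theta_n}_{\dB^{-1}_{\infty,\infty}}\ge\kappa\delta_1^2/4$.

For (2), take $(\delta,M,N)=(\delta_1/\log(n+2),1,n)$. For $1\le q<2$, \eqref{eq:upper} and \eqref{eq:lower} give
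\[
\n{f_n}_{Y_{4,q}}\le\frac C{\log(n+2)}\to0,\qquad
\n{\theta_n}_{X_{\infty,q}}\ge\frac{c\,n^{\frac1q-\frac12}}{(\log(n+2))^2}\to\infty ,
\]
and $\n{\theta_n}_{X_{4,q}}\to\infty$ by \eqref{eq:emb}.

In both cases $f_n\to0$ in $Y_{p,q}$, while \eqref{eq:emb} shows that $\theta_n\not\to0$ in $X_{p,q}$. The solution map is therefore discontinuous at $0$. \qed

\end{document}
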